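\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\Box$\par\medskip}

\title{External Memory Three-Sided Range Reporting and Top-$k$ Queries with Worst-Case Sublogarithmic Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A deterministic linear space external memory data structure is given
  for 3-sided range reporting and top-$k$ queries on a dynamic set of
  $N$ points in the plane. For $0<\eps\leq 1$, an update takes
  worst-case $O(\frac{1}{\eps B^{1-\eps}}\log_B N)$ IOs and a query
  with output size $K$ takes worst-case
  $O(\frac{1}{\eps}\log_B N+K/B)$ IOs, provided that the block size
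  is $B\geq(\log\log N)^{5/\eps}$ or that internal memory holds
  $B^{1-\eps}\log N$ records. Brodal (STACS 2016) obtained these bounds
  with both updates and queries amortized, and asked whether they can
  be achieved in the worst case. For constant $\eps$ we also obtain
  the worst-case query bound with no condition on the block size or
  the memory size, in which case the update bound is amortized.
\end{abstract}

\vspace{1ex}
\noindent\textbf{1998 ACM Subject Classification}~~E.1 Data Structures

\section{Introduction}

We study how to store a changing set $S$ of $N$ points from
$\mathbb{R}^2$ in external memory so that every single operation is
fast, and updates are much faster than a search. The operations are:
\begin{description}
\itemsep0pt
\item[$\mathrm{Insert}(p)$] Adds $p$ to $S$, overwriting an earlier
  copy of $p$ if there is one.
\item[$\mathrm{Delete}(p)$] Removes $p$ from $S$ if it is present.
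\item[$\mathrm{Report}(x_1,x_2,y)$] Returns the points of $S$ in the
  3-sided range $[x_1,x_2]\times[y,\infty)$.
\item[$\mathrm{Top}(x_1,x_2,k)$] Returns the $k$ highest points of $S$
  with $x$-value in $[x_1,x_2]$, or all such points if there are fewer
  than $k$.
\end{description}
The output of a query may come in any order, and $K$ denotes its size.

\subsection{Previous work}

The priority search tree of McCreight~\cite{McCreight85} solves
3-sided range reporting in internal memory. Its external version, due
to Arge, Samoladas and Vitter~\cite{asv99}, uses linear space and
takes $O(\log_B N)$ IOs per update and $O(\log_B N+K/B)$ IOs per
query. Tao~\cite{tao14}, improving on Sheng and Tao~\cite{st12},
reached the same bounds for top-$k$ queries with amortized updates.

Faster updates are obtained by buffering~\cite{a03}.
Nekrich~\cite{n11} supports 3-sided queries in $O(\log_B N+K/B)$ IOs
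with updates in amortized $O(1/B^{\delta})$ IOs, where
$\delta\leq\frac14$ and $B^\delta$ must exceed a constant times
$\log_B N$. The work closest to ours is that of Brodal~\cite{b16}, who
supports both query types for every block size, with the bounds in
Table~\ref{tab:results}. His queries restructure the tree and are
therefore amortized. For 3-sided queries he notes a worst-case bound
of $O(\Sort(K+\frac{B}{\eps}\log_B N))$ IOs, and he leaves open
whether his amortized bounds can be made worst-case. We know of no
later improvement for either query type.

\paragraph*{1D dictionaries}

In one dimension, buffered B-trees achieve the same amortized
trade-off~\cite{bf03}. Bender et al.~\cite{bdfjk20} made the update
bound hold with high probability, for $B=\Omega(\log N)$ and large
memory. Das, Iacono and Nekrich~\cite{din22} gave deterministic
worst-case bounds for memory size $M=\Omega(B\log_B N)$. Brodal,
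Rysgaard and Svenning~\cite{brs25} weakened this requirement to
$M=\Omega(B^{1-\eps}\log N)$. For smaller memories they add
$\Sort(B^{1-\eps}\log N)$ to the term $\frac1\eps\log_B N$ in both
bounds. In these structures elements only travel downwards. A priority
search tree must also move points upwards, and its queries do not
produce points in sorted order.

\begin{table}[t]
  \centering\small
  \begin{tabular}{lllll}
    Reference & Queries & Update & Query & Condition \\
    \hline
    \cite{asv99} & 3-sided & $\log_B N$ & $\log_B N+K/B$ & \\
    \cite{tao14} & top-$k$ & $\log_B N\;^\dag$ & $\log_B N+K/B$ & \\
    \cite{n11} & 3-sided & $1/B^{\delta}\;^\dag$ & $\log_B N+K/B$
      & $B^\delta=\Omega(\log_B N)$, $\delta\leq\frac14$ \\
    \cite{b16} & both & $\frac{1}{\eps B^{1-\eps}}\log_B N\;^\dag$
      & $\frac1\eps\log_B N+K/B\;^\dag$ & \\
    \textbf{Theorem~\ref{thm:main}} & both
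      & $\frac{1}{\eps B^{1-\eps}}\log_B N$
      & $\frac1\eps\log_B N+K/B$ & $\log_{M/B}\log N=O(B^{\eps/5})$ \\
    \textbf{Theorem~\ref{thm:all}} & both
      & $\frac{1}{\eps B^{1-\eps}}\log_B N\;^\dag$
      & $\frac1\eps\log_B N+K/B$ & \\
    \hline
  \end{tabular}
  \caption{Asymptotic IO bounds of linear space structures. Bounds with
    a $\dag$ are amortized.}
  \label{tab:results}
\end{table}

\subsection{Model of computation}

We use the model of Aggarwal and Vitter~\cite{av88}, with blocks of
$B\geq2$ records and an internal memory of $M\geq 2B$ records, plus
$O(1)$ registers. A record holds a point and $O(1)$ pointers or
counters. Coordinates are only copied and compared. Sorting $s$ records
takes $O(\Sort(s))$ IOs, where
$\Sort(s)=1+\frac sB\log_{M/B}\frac sB$. Logarithms in bounds are
taken to be at least one.

By breaking ties lexicographically, we may assume that distinct points
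differ in both coordinates. We may also assume that $B$ and $M/B$
exceed suitable constants, since working with blocks that are a
constant factor smaller or larger changes the bounds by constant
factors only.

As in~\cite{din22,brs25}, a worst-case update bound of $O(f)$ with
$f<1$ means that an update performs $O(1)$ IOs, and that the updates
performing any IO are $\Omega(1/f)$ updates apart.

\subsection{Our results}

Our main result removes all amortization from Theorem~1 of~\cite{b16}.

\begin{theorem}
\label{thm:main}
  Let $0<\eps\leq1$ and $\rho=1+B^{-\eps/5}\log_{M/B}\log N$. There is
  a deterministic data structure of $O(1+N/B)$ blocks that performs
  insertions and deletions in worst-case
  $O(\frac{1}{\eps B^{1-\eps}}\log_B N)$ IOs, and answers 3-sided and
  top-$k$ queries in worst-case
  $O(\rho\,(\frac1\eps\log_B N+K/B))$ IOs. It can be built from $N$
  points sorted by $x$-value in worst-case $O(1+N/B)$ IOs. Queries do
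  not modify the structure, and the hidden constants do not depend
  on~$\eps$.
\end{theorem}

We have $\rho=O(1)$ if $B\geq(\log\log N)^{5/\eps}$, even for $M=2B$.
We also have $\rho=O(1)$ for every $B$ under the assumption
$M\geq B^{1-\eps}\log N$ used in one dimension~\cite{brs25}, because
then $\log_{M/B}\log N\leq 1+\log B^\eps$. The second theorem covers
the remaining parameters.

\begin{theorem}
\label{thm:all}
  For every constant $0<\eps\leq1$ and all $B$ and $M\geq2B$, the
  bounds of Theorem~\ref{thm:main} can be achieved with $\rho$ replaced
  by~$1$, where the update bound is amortized and the query bounds
  remain worst-case.
\end{theorem}

Worst-case queries make the trade-off provably optimal, as anticipated
in~\cite{b16}. Brodal and Fagerberg~\cite{bf03} show that if a
comparison based dictionary performs $N\geq M^2$ insertions in
$\delta N/B$ IOs, with $\delta=O(B/\log^3N)$, then some membership
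query needs $\Omega(\log_{\delta\log^2N}\frac NM)$ IOs. Membership is
a special case of both our queries, and our update bound corresponds
to $\delta=O(B^\eps\log N)$ when $B^\eps\geq2$. So for $N\geq M^2$ and
$\log N\leq B^\eps\leq B/\log^4N$, queries need
$\Omega(\frac1\eps\log_BN)$ IOs. In this range $\rho=O(1)$, and
Theorem~\ref{thm:main} is tight, including its dependence on $\eps$.

One case is not settled. When $\rho$ is unbounded, each theorem gives
up something: a factor $\rho$ in the query bound, or worst-case
updates. We do not know whether both losses can be avoided at once.

We keep the architecture of~\cite{b16}: a buffered priority search
tree, with top-$k$ queries reduced to 3-sided queries by heap selection
on samples. The main new idea is to count buffered updates and missing
points as a single quantity, the \emph{load}, and to bound it over
sets of siblings. Neither moving updates down nor moving points up
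increases the total load, so an excess can always be removed along one
path. Queries cancel buffered updates in small groups, which avoids
sorting the output. For Theorem~\ref{thm:all}, each update also sends a
notice through a much shallower tree to mark the records it makes
obsolete. Other tools are credited where they are used.

\paragraph*{Outline of paper}

Section~\ref{sec:child} gives a static structure for small sets.
Sections~\ref{sec:structure} and~\ref{sec:updates} describe a tree of
fixed capacity and its updates, and Section~\ref{sec:rebuilding}
removes the capacity and spreads the work evenly.
Sections~\ref{sec:3-sided}, \ref{sec:top-k} and~\ref{sec:construction}
treat the two queries and the construction, completing the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:small} proves
Theorem~\ref{thm:all}.

\section{$O(\Delta B)$ structure}
\label{sec:child}

Throughout the paper we use the parameters
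\[
  a=\max\{8,\lceil B^{\eps/5}\rceil\},\qquad \Delta=8a,\qquad
  b=\lfloor B/(8\Delta^2)\rfloor .
\]
Here $\Delta=\Theta(B^{\eps/5})$ bounds the degree of a node, and
$b=\Theta(B/\Delta^2)\geq1$ is the size of a batch of updates. The
degree is so small that the following structure can be rebuilt whenever
its points change.

\begin{lemma}
\label{lem:child}
  Let $\delta\leq\Delta$ sets of at most $B$ points each be given from
  left to right, lying in disjoint $x$-intervals. In $O(\delta)$ IOs we
  can store their union in $O(\delta)$ blocks so that Report takes
  $O(1+K/B)$ IOs, and so that for any $[x_1,x_2]$ we can find in $O(1)$
  IOs a multiset of at most $\delta$ $y$-values of the points, the
  \emph{samples}, with the following property. For every $y$, if $s$
  samples are at least $y$ and $w$ points lie in
  $[x_1,x_2]\times[y,\infty)$, then
  \begin{equation}
    \label{eq:sample}
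    sB\leq w\leq(s+4)B .
  \end{equation}
\end{lemma}

\begin{proof}
  By \cite[Theorem~2]{b16}, which builds on~\cite{asv99}, an $x$-sorted
  set of $O(B^{3/2})$ points can be stored in a linear number of
  blocks, using a linear number of IOs, so that Report takes $O(1+K/B)$
  IOs. This applies since $\Delta^2\leq B$ and each set can be sorted
  in internal memory.

  The sampling is a variant of that in~\cite{b16}. Let
  $g=\lceil B/\Delta\rceil$. For each set we keep its extreme
  $x$-values and every $g$th of its $y$-values from the top. These
  $O(\Delta^2)$ values occupy $O(1)$ blocks. Let $t(y)$ be the number
  of kept $y$-values that are at least $y$ and come from sets lying
  entirely within $[x_1,x_2]$. At most two other sets have points in
  this range, so
  $g\,t(y)\leq w\leq g\,t(y)+\Delta(g-1)+2B\leq g\,t(y)+3B$. The $j$th
  sample is the largest $y$ with $g\,t(y)\geq jB$, if there is one.
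  Then $s=\lfloor g\,t(y)/B\rfloor$, which gives~(\ref{eq:sample}).
\end{proof}

\section{The data structure}
\label{sec:structure}

We first describe a tree of \emph{capacity} $n$. It starts with $N_0$
points, regarded as insertions, and may receive $t$ batches of at most
$b$ updates each, where $N_0+tb\leq n$. Let $\ell=1+n/B$, let $h$ be
the least integer with $a^h>\ell$, and let $m=h+\lceil B/b\rceil$.

\paragraph*{Structure}

The root $r$ is at level $h$. The leaves, called \emph{buckets}, are at
level $-1$, and a node at level $0$ has exactly one child. The
\emph{weight} of a node is the number of buckets in its subtree. There
will never be more than $\ell$ buckets. A node counts as its own
ancestor.

Each node $v$ has a \emph{slab} $X_v$, an $x$-interval closed to the
left and open to the right. The slab of the root is the whole axis, and
the slabs of the children of $v$ partition $X_v$. Each node also has a
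\emph{threshold} $\theta_v$, which is at most that of its parent and is
$-\infty$ for buckets. If $u$ is the parent of $v$, the \emph{cell} and
the \emph{shadow} of $v$ are
\[
  X_v\times[\theta_v,\theta_u)\qquad\text{and}\qquad
  X_v\times(-\infty,\theta_v),
\]
with $\theta_u=+\infty$ if $v=r$. The cells partition the plane, and
the shadow of $v$ is the union of the cells of its proper descendants.
We call $v$ \emph{open} if $\theta_v>-\infty$, and \emph{closed}
otherwise.

An update is stored as a record holding its point and its type. Node
$v$ has a \emph{point buffer} $P_v$ of insertion records and an
\emph{update buffer} $U_v$ of records of both types. The \emph{load} of
$v$ is
\[
  L(v)=\begin{cases}|U_v|+B-|P_v|&\text{if $v$ is open,}\\
  0&\text{if $v$ is closed.}\end{cases}
\]
A \emph{family} is the set of children of a node, or the set $\{r\}$.
Its load is the sum of the loads of its members.

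For an internal node $v$, let $C_v$ be the union of the point buffers
of its children. Above level $0$, we keep a copy of $C_v$ in the
structure of Lemma~\ref{lem:child}. At level $0$, $C_v$ is the point
buffer of a bucket, and is stored as a list of blocks sorted by
decreasing $y$-value. In $O(1)$ further blocks, $v$ stores its weight,
pointers to its parent and children, and the slabs and thresholds of
itself and its children. Each bucket $z$ has a counter $\kappa_z$,
initially zero.

\paragraph*{Invariants}

Let $\Lambda=\Delta(\Delta+1)b\leq B/4$. Between batches the following
hold.
\begin{enumerate}
\itemsep0pt
\item[(I1)] The records of $P_v$ lie in the cell of $v$, and those of
  $U_v$ in its shadow. No buffer has two records for the same point.
\item[(I2)] For each point, either it has no record and is not in the
  set, or its topmost record is the record of its latest update.
\item[(I3)] An internal node has $|P_v|\leq B$ and
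  $|U_v|\leq\Delta b$. A bucket has $0\leq\kappa_z<m$ and
  $|P_z|\leq(m+\kappa_z)b$.
\item[(I4)] Every family has load at most $\Lambda$.
\item[(I5)] A node at level $i\geq0$ has weight at most $2a^i$, and at
  least $a^i/4$ unless it is alone on its level.
\end{enumerate}
By (I1), the records of a point lie on the path from the root to the
node whose cell contains the point, so (I2) is well defined. By (I4),
an open node has $|P_v|\geq\frac34B$. By (I5), degrees are at most
$\Delta$ and level $i$ has at most $1+4\ell/a^i$ nodes. By (I3), a
bucket occupies $O(h)$ blocks.

\section{Updates}
\label{sec:updates}

Records are moved by two primitives, (\textit{i}) delivering and
(\textit{ii}) lifting. A batch is processed by (\textit{iii}) pushing
updates along a path, (\textit{iv}) repairing loads along a path, and
(\textit{v}) splitting at most one internal node.

(\textit{i}) \emph{Delivering} to $v$ takes a record from the update
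buffer of the parent, or a new update if $v=r$, whose point $p$ has its
$x$-value in $X_v$. If $p$ is in the shadow of $v$, the record goes to
$U_v$, replacing any record for $p$ there. Otherwise $p$ is in the cell
of $v$. We then remove any record for $p$ from $P_v$, and add the new
record to $P_v$ if it is an insertion. If now $v$ is internal and
$|P_v|=B+1$, we move the lowest point of $P_v$ to $U_v$ and raise
$\theta_v$ to the lowest $y$-value remaining in $P_v$.

This preserves (I1). It preserves (I2), since a record only displaces
records below it, and a deletion is dropped only when no record for its
point remains below. In every case $L(v)$ and $|U_v|$ grow by at most
one. This includes the case where $v$ becomes open, since its load is
then $1$.

(\textit{ii}) A \emph{lift} at $v$ requires that $v$ is open, that
$|P_v|<B$, and that every open child has a nonempty point buffer. If
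$U_v\cup C_v$ is empty, then all children are closed, and we set
$\theta_v=-\infty$. Otherwise let $p$ be the highest point with a
record in $U_v\cup C_v$. We lower $\theta_v$ to the $y$-value of $p$
and remove the one or two records for $p$ from $U_v\cup C_v$. If the
topmost of them is an insertion, it goes to $P_v$.

An open child $c$ had a point in $P_c$ that is no higher than $p$.
Hence $\theta_c\leq\theta_v$ still holds, $p$ has no record further
down, and (I1) and (I2) are preserved. A lift closes $v$, shrinks
$U_v$, or enlarges $P_v$. So it lowers $L(v)$ by at least one. It raises
the load of the children's family by at most one, and enlarges no
update buffer.

A \emph{pull} at $v$ performs $b$ lifts, stopping early if $v$ becomes
closed or $|P_v|=B$. We pull only when the children of $v$ satisfy
(I4). Their load then stays at most $\Lambda+b<B$, so no open child
runs empty, and all the lifts are permitted.

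(\textit{iii}) We deliver the batch to the root and set $v=r$. While
$|U_v|>\Delta b$, the slab of some child $c$ contains $b$ records of
$U_v$. We remove exactly $b$ such records from $U_v$, deliver them to
$c$, and set $v=c$. A node that we leave has received at most $b$
records and passed on $b$, so neither its load nor its update buffer is
larger than before the batch. The last node has $|U_v|\leq\Delta b$,
and we repair its family.

(\textit{iv}) \emph{Repairing} applies to a family of load at most
$\Lambda+b$ such that all families below it satisfy (I4). If the load
is at most $\Lambda$, we stop. Otherwise some member $v$ has
$L(v)>(\Delta+1)b$, and so $|P_v|<B-b$ by (I3). A pull at $v$ therefore
performs $b$ lifts or closes $v$. In both cases $L(v)$ drops by at
least $b$, and the family satisfies (I4). The children of $v$ now have
load at most $\Lambda+b$, and we repair their family. The process
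follows one path, and ends because buckets have load zero.

(\textit{v}) If step (\textit{iii}) ended in a bucket $z$, we increment
$\kappa_z$. The counters schedule the splits, in the spirit of the lazy
splitting of Fleischer~\cite{f96} and the scheduling methods
of~\cite{asv99}. Call a node at level $i\geq1$ \emph{heavy} if its
weight is at least $a^i$.

If $\kappa_z=i<h$ and the ancestor $v$ of $z$ at level $i$ is heavy, we
split $v$. We group its children from left to right, ending a group as
soon as its weight reaches $a^i/4$, and add any remaining children to
the last group. A child weighs at most $2a^{i-1}\leq a^i/4$. Hence
there are between two and eight groups, with weights in
$[a^i/4,3a^i/4)$, and $v$ is replaced by one piece per group.

If $\kappa_z=m$, we reset the counter. If $z$ has at least two points,
we also cut it at the median $x$-value into two new buckets with counter
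zero, and split its parent $v$ into two pieces accordingly. Since
$|P_z|\leq2mb$, the new buckets satisfy (I3).

In both cases the pieces of $v$ inherit $\theta_v$, and divide $P_v$
and $U_v$ by slab. For each piece in turn, we alternate between pulling
at the piece and repairing the family of its children, until the piece
is closed or has $B$ points in its point buffer. Afterwards the pieces
have total load at most the old value of $|U_v|$, which is at most the
old $L(v)$. So (I4) holds again.

\paragraph*{Analysis}

Each bucket split uses up $m\geq B/b$ counter increments, and a batch
makes at most one. Initially there are at most $1+N_0/B$ buckets
(Section~\ref{sec:construction}), so there are never more than
$1+N_0/B+tb/B\leq\ell$. In particular the root is never heavy.

It remains to prove the upper bound in (I5). No node is heavy when it
is created, and weights grow by one at a time. So a node $v$ at level
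$i$ has exactly $a^i$ buckets when it becomes heavy. A bucket created
below $v$ after this moment must pass the counter value $i$ before it
can split, and that would split $v$. Hence, while $v$ exists, only the
original $a^i$ buckets can split, and its weight stays at most $2a^i$.

Delivering $b$ records to an internal node, a pull above level $0$, and
dividing a node into pieces each take $O(\Delta)$ IOs, including the
rebuilding of the affected structures of Lemma~\ref{lem:child}. For a
pull it suffices to scan $C_v$ while keeping its $b$ highest points in
memory. Changing or cutting a bucket takes $O(h)$ IOs, by merging or by
linear time selection~\cite{bfprt73}. Thus a push or a repair takes
$O(\Delta h)$ IOs. In (\textit{v}), a piece starts with load at most
$2B$, and every pull but the last lowers it by at least $b$. So there
are $O(B/b)=O(\Delta^2)$ repairs. In total, \emph{a batch takes
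worst-case $O(\Delta^3h)$ IOs}.

The tree has $O(\ell)$ nodes, and the buckets hold at most
$N_0+tb\leq n$ points. By Lemma~\ref{lem:child} the space is $O(\ell)$
blocks.

\section{Global rebuilding}
\label{sec:rebuilding}

We use a form of global rebuilding~\cite{o83} in which points move
continuously, highest first, from an \emph{old} tree to a \emph{new}
tree. For a value $y^*$, the new tree represents the points of $S$ with
$y$-value at least $y^*$, and the old tree represents the others. The
highest points of a tree are always at hand. If its root is open, then
$P_r$ consists of the $|P_r|\geq\frac34B$ highest points, and otherwise
$P_r$ is the entire set.

Updates are collected in internal memory. For every $b$ updates we
execute a \emph{round}:
\begin{enumerate}
\itemsep0pt
\item Divide the updates according to $y^*$ and apply one batch to each
  tree.
\item Do the following three times, unless the old tree is empty. Take
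  its $b$ highest points, or all of them if there are fewer. Delete
  them from the old tree by one batch, insert them into the new tree by
  one batch, and set $y^*$ to their lowest $y$-value.
\item If the old tree now represents the empty set, the current
  \emph{epoch} ends. Discard the old tree, let the new tree become old,
  create an empty new tree, and set $y^*=+\infty$.
\end{enumerate}
An empty tree is a path of closed nodes and is created in $O(h)$ IOs.

\paragraph*{Capacities}

Suppose epoch $j$ starts with $N_j$ points and has $t_j$ rounds. Every
round but the last shrinks the old set by at least $2b$, so
$bt_j\leq N_j/2+b$. Hence $|N_{j+1}-N_j|\leq N_j/2+b$, and
$|N-N_j|\leq N_j/2+O(b)$ throughout the epoch. A tree receives at most
four batches per round. The tree created for epoch $j$ lives for two
epochs, so it needs capacity at most
$4b(t_j+t_{j+1})\leq5N_j+10b$.

We do not know $N_j$, since an update need not change the size of the
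set. We use instead $\hat N_0=N_0$ and $\hat N_j=4bt_{j-1}$ for
$j\geq1$. Then $N_j\leq\hat N_j\leq4N_j+8b$, and we choose the capacity
$5\hat N_j+10b$. The initial old tree also gets capacity $5N_0+10b$.
Consequently both trees always have $\ell=\Theta(1+N/B)$ and
$h=O(\frac1\eps\log_BN)$, and also $h=O(\log N)$.

\paragraph*{Spreading the work}

A round takes $O(\Delta^3h)$ IOs and $O(B)$ internal memory. We spread
its IOs evenly over the next $b$ updates. The worst-case cost of an
update is then
\[
  O(\Delta^3h/b)=O(\Delta^5h/B)
  =O\Bigl(\frac{1}{\eps B^{1-\eps}}\log_BN\Bigr).
\]

Queries see the trees as they were after the last completed round. For
this, each block of a tree has two copies, stamped with round numbers
counted from the creation of the tree. The stamps are initialized when
the tree first uses the block. The running round reads the newer copy.
It writes to the copy that carries its own stamp if there is one, and
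otherwise to the older copy. A query reads the newest copy that is not
from the running round. Each tree has its own storage area with a free
list, so it can be discarded at no cost, and its area is reused only
after that round is complete. All this costs a constant factor in IOs
and space.

At most $2b$ updates are not yet visible in the trees, and we keep them
in internal memory. A 3-sided query is put to both trees, and the
answer is corrected by these updates in one scan. For a top-$k$ query
we ask both trees for the top $k+2b$ points, correct the answer in the
same way, and select the $k$ highest. Each tree returns $O(K+b)$
points. It therefore suffices to answer queries on a single tree
between batches in $O(\rho\,(h+K/B))$ IOs.

\section{3-sided range reporting queries}
\label{sec:3-sided}

Let $Q=[x_1,x_2]\times[y,\infty)$. A node is \emph{visited} if it is
open, its slab meets $[x_1,x_2]$, and $\theta_v\geq y$. The parent of a
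visited node is visited, so we can traverse the visited nodes in
preorder with $O(1)$ IOs per node.

The points of $S$ in the cell of the root are exactly those of $P_r$,
and we report $P_r\cap Q$ directly. The \emph{owner} of any other point
$p$ is the deepest node $v$ whose shadow contains $p$. Every record for
$p$ is in $C_v$ or in the update buffer of an ancestor of $v$. If
$p\in Q$, then its owner is visited. We will decide whether $p\in S$ by
bringing copies of its records to its owner.

At most two buckets have a slab that meets $[x_1,x_2]$ without being
contained in it. In $O(h)$ IOs we make temporary copies of them
restricted to $[x_1,x_2]$. After this, for every visited $v$ we can
list $C_v\cap Q$ in $O(1+|C_v\cap Q|/B)$ IOs. Above level $0$ we use
Lemma~\ref{lem:child}, and at level $0$ we read a prefix of a sorted
list.

A \emph{run} is a sequence of visited nodes that are consecutive in
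preorder. Every ancestor of a node in a run is in the run or is an
ancestor of its first node.

\begin{lemma}
\label{lem:route}
  Let $\Gamma$ be a run of at most $d$ nodes, and let $A$ be a list of
  $O(d\Delta b)$ items, each carrying a point, with no point repeated.
  In
  \[
    O\Bigl(d+\frac d\Delta\log_{M/B}d
      +\frac1B\sum_{v\in\Gamma}|C_v\cap Q|\Bigr)
  \]
  IOs we can compute, for all $v\in\Gamma$, the list $A_v$ of items
  whose point is owned by $v$, and attach to each record of $C_v\cap Q$
  the item with the same point, if there is one.
\end{lemma}

\begin{proof}
  We first find for each item the deepest node of $\Gamma$ whose shadow
  contains it. This is a standard use of distribution
  sweeping~\cite{gtvv93} on $s=O(dB/\Delta)$ objects. Replace the
  $x$-values of the items and of the vertical sides of the shadows by
  distinct ranks, with sides first in case of ties. Sort the items and
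  the top sides by decreasing $y$-value, with items first in case of
  ties. A subproblem is an interval of ranks, together with its items
  and the shadows having a side in it. If it fits in memory, we solve
  it there. Otherwise we divide the interval into $\Theta(M/B)$ equal
  parts and scan the objects downwards. For each part we remember the
  deepest shadow seen so far that spans it, and each item in that part
  keeps the deeper of this shadow and its earlier candidate. The same
  scan distributes the objects to the subproblems of the parts. A
  shadow containing an item either spans the item's part at some stage,
  or stays with the item until the subproblem fits in memory. So the
  result is correct. Each level of recursion costs $O(s/B)$ IOs, for a
  total of $O(\Sort(s))=O(1+\frac d\Delta\log_{M/B}d)$.

  Now sort the items by the node found, and then by decreasing
  $y$-value. At each $v\in\Gamma$, discard the items that lie in the
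  shadow of a child of $v$. What remains is $A_v$. At level $0$ we
  match $A_v$ with $C_v\cap Q$ by merging. At higher levels we scan
  $C_v\cap Q$ once for each block of $A_v$. As $|C_v|\leq\Delta B$
  there, this takes $O(1+|C_v\cap Q|/B+\Delta|A_v|/B)$ IOs. The last
  terms sum to $O(d\Delta^2b/B)=O(d)$.
\end{proof}

We cut the visited nodes into runs of $h$ nodes, the last possibly
shorter. For a run $\Gamma$, we collect the records in $Q$ from the
update buffers of $\Gamma$ and of the ancestors of its first node.
These are $O(h\Delta b)$ records. We sort them, keep the topmost one
for each point, and apply Lemma~\ref{lem:route}. For each $v\in\Gamma$
we report the insertions in $A_v$ and the unmatched points of
$C_v\cap Q$. Each point of $Q$ outside the cell of the root is thus
decided only at its owner, and by its topmost record. The output is
correct by (I2).

\paragraph*{Analysis}

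Let $V$ be the number of visited nodes, and let $W$ be the number of
records in $Q$ over all point buffers. A point with no record in an
update buffer is in $S$ exactly if it is in a point buffer. Only
visited nodes have update buffers that meet $Q$, and
$\Delta b\leq B/4$. Therefore
\begin{equation}
  \label{eq:W}
  |K-W|\leq VB/4 .
\end{equation}
On each of the levels $0,\ldots,h$, all but two visited nodes have
their slab inside $[x_1,x_2]$, and hence their cell inside $Q$. So
$W\geq\frac34B\,(V-2(h+1))$, and with~(\ref{eq:W}) we get
\begin{equation}
  \label{eq:V}
  V\leq2K/B+3(h+1) .
\end{equation}
There are $\lceil V/h\rceil$ runs. By Lemma~\ref{lem:route},
(\ref{eq:W}) and~(\ref{eq:V}), the query takes worst-case
\begin{equation}
  \label{eq:query}
  O\Bigl(\bigl(1+\tfrac1\Delta\log_{M/B}h\bigr)(h+K/B)\Bigr)
\end{equation}
IOs, which is $O(\rho\,(h+K/B))$.

\section{Top-$k$ queries}
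\label{sec:top-k}

Following~\cite{b16}, we compute a value $\bar y$, perform
$\mathrm{Report}(x_1,x_2,\bar y)$, and keep the $k$ highest points of
the result by linear time selection~\cite{bfprt73}. To find $\bar y$ we
use Frederickson's algorithm~\cite{f93}, which selects the $j$th
largest key of a heap-ordered binary tree in $O(j)$ steps, exploring
the tree from the root.

Call a node \emph{relevant} if it is open and its slab meets
$[x_1,x_2]$. The samples of a relevant node $v$ above level $0$ are
those given by Lemma~\ref{lem:child} for $C_v$. At level $0$ they are
every $B$th $y$-value of the sorted bucket restricted to $[x_1,x_2]$,
and these also satisfy~(\ref{eq:sample}).

We define a binary tree $\mathcal T$ with one element for each sample,
and one element with key $\theta_v$ for each relevant node $v$. The
samples of $v$ and the elements of its relevant children form a chain
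of left children, in order of decreasing key. The head of this chain is
the right child of the element of $v$. All keys in the chain are at
most $\theta_v$, so $\mathcal T$ is heap-ordered. We do not store
$\mathcal T$. Once the two boundary buckets have been copied as in
Section~\ref{sec:3-sided}, the children of an element can be computed
in $O(1)$ IOs.

Let $\bar k=\lceil4(k/B+h+1)\rceil$. We traverse $\mathcal T$ until we
have seen $\bar k$ elements. If there are fewer, we set
$\bar y=-\infty$. Otherwise $\bar y$ is the $\bar k$th largest key,
found by Frederickson's algorithm with $O(1)$ IOs per step.

\paragraph*{Analysis}

For a value $y$, let $Z(y)$ be the number of elements of $\mathcal T$
with key at least $y$, and let $K(y)$, $V$ and $W$ refer to
$\mathrm{Report}(x_1,x_2,y)$. Then $Z(y)=V+\sum_vs_v$, where the sum is
over the visited nodes and $s_v$ is the number of samples of $v$ that
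are at least $y$. By~(\ref{eq:sample}),
$B\sum_vs_v\leq W\leq B+B\sum_v(s_v+4)$. Together with~(\ref{eq:W})
and~(\ref{eq:V}) this yields
\begin{equation}
  \label{eq:Z}
  Z(y)\leq4\,(K(y)/B+h+1)\qquad\text{and}\qquad
  K(y)\leq B\,(1+5Z(y)) .
\end{equation}

If $\bar y=-\infty$, all points in the $x$-range are reported.
Otherwise $Z(\bar y)\geq\bar k$, and the first inequality gives
$K(\bar y)\geq k$. So the answer is correct.

Fewer than $\bar k$ keys are strictly larger than $\bar y$, and at most
one point has $y$-value $\bar y$. The second inequality, applied just
above $\bar y$, gives $K(\bar y)\leq1+B(1+5\bar k)=O(k+Bh)$. Since
$K=\min\{k,K(-\infty)\}$, it follows that $K(\bar y)=O(K+Bh)$. Finding
$\bar y$ takes $O(h+\min\{\bar k,Z(-\infty)\})$ IOs, which is
$O(h+K/B)$ by~(\ref{eq:Z}). Hence the bound~(\ref{eq:query}) holds for
top-$k$ queries too.

\section{Construction}
\label{sec:construction}

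Given $N_0$ points in $x$-order, we cut them into buckets of $B$
points, the last possibly smaller, and give each bucket a parent at
level $0$. For $i=1,\ldots,h$, level $i$ is a single node if there are
fewer than $a^i$ buckets. Otherwise it is formed from level $i-1$ by
the grouping rule of Section~\ref{sec:updates}~(\textit{v}). Then (I5)
holds and no node is heavy. Internal nodes start with empty buffers and
threshold $+\infty$.

The point buffers are filled half a block at a time, much as
in~\cite{b16}. To \emph{fill} $v$, repeat the following while $v$ is
open and $|P_v|<B$. First fill every open child that has fewer than
$B/2$ points. Then perform $\lfloor B/2\rfloor$ lifts at $v$, stopping
early if $v$ becomes closed or $|P_v|=B$. No open child is empty before
any of these lifts, so they are permitted. We fill all internal nodes
in top-down order. In the end all update buffers are empty and every
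open node has $B$ points, so all loads are zero. Finally we build the
structures of Lemma~\ref{lem:child}.

\paragraph*{Analysis}

Apart from its recursive calls, filling $v$ has at most three
iterations and costs a number of IOs proportional to the degree of $v$.
The first call and the top-down call at each node thus cost $O(\ell)$
in total. Before any other call at a node, more than $B/2$ points have
been lifted out of it since it was last filled. The points lifted out
of level $i$ end up in the $O(h+\ell/a^{i+1})$ nodes above that level,
at most $B$ in each. So the other calls cost
\[
  O\Bigl(\min\{\Delta,\ell\}\sum_{i=0}^{h-1}(h+\ell/a^{i+1})\Bigr)
  =O(\ell)
\]
IOs, where we use $a^{h-1}\leq\ell$. Since $\ell=O(1+N_0/B)$, this
completes the proof of Theorem~\ref{thm:main}.

\section{Very small blocks}
\label{sec:small}

We now prove Theorem~\ref{thm:all}. Since $\eps$ is constant,
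$\log B=O(\Delta)$. So~(\ref{eq:query}) is already $O(h+K/B)$ for a
tree with $h<B^5$. A tree with $h\geq B^5$ gets the additions below,
which let a query use runs of length $B^2$ instead of $h$. They do not
affect which records are stored where. Rounds are now executed at once.

\paragraph*{Structure}

Let $H=\lceil h/B^2\rceil$, and let $h_0$ be the least integer with
$h_0\geq3BH$ and $h_0\equiv h\pmod H$. Then $h_0\leq8h/B\leq h/2$. The
nodes at levels $h,h-H,\ldots,h_0$ are \emph{gates}, and there are at
most $B^2$ such levels. The \emph{zone} of a gate $g$ is the set of
nodes whose nearest gate ancestor is $g$. If $g$ is above level $h_0$,
its \emph{exits} are its descendants $H$ levels down. We say that a
node $v$ \emph{holds} the records of $U_v\cup C_v$.

Every record carries a time stamp, the number of its update within this
tree, where initial points have stamp zero. An insertion record is
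\emph{obsolete} if the tree has received a later update of the same
point. By (I2), the insertion records that are not obsolete correspond
one-to-one to the points of the set, and no record in $P_r$ is
obsolete. An obsolete record may be \emph{marked}. Marked records
continue to be moved and counted as before.

Each update also creates a \emph{notice}, consisting of its point and
time stamp. A notice \emph{refutes} the insertion records with the same
point and an earlier stamp. Each gate has a \emph{mailbox}, which
contains fewer than $b$ notices between batches. We maintain:
\begin{enumerate}
\item[(I6)] Every unmarked obsolete record is refuted by a notice in
  the mailbox of an ancestor of its holder.
\end{enumerate}

Two auxiliary structures let a notice cross a zone quickly. First, each
exit $z$ of a gate $g$ has a \emph{registry}. It has one entry for each
unmarked insertion record that is held in the zone of $g$ and has its
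$x$-value in $X_z$. These records are held by the $H$ nearest proper
ancestors of $z$, and there are at most $2BH$ of them. The registry is
a balanced binary search tree ordered by point and time stamp, with
parent pointers and one block per entry. Entries keep their addresses,
and each record points to its entry. A registry operation takes
$O(\log h)$ IOs.

Second, each gate $g$ above level $h_0$ has a \emph{table} that finds
the exits of $b$ points simultaneously. It is a variant of the
$2^B$-tree used for batched predecessor
search~\cite{bfgmmt14,bgmmt20}. For each $0\leq j<H$ and each $b$-tuple
of nodes $j$ levels below $g$, the table stores the slabs of and
pointers to the children of these nodes. As $b\Delta\leq B$, such an
entry fits in $O(1)$ blocks. The entries form an array, indexed by $j$
and by the $b$ paths from $g$ written in base $\Delta$. Reading one
entry advances all $b$ searches by one level, so a table search takes
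$O(H)$ IOs. There are at most $H\Delta^{bH}$ entries, each computable
in $O(bH)$ IOs. Since $\Delta\leq a^2$ and $bH^2\leq a^{BH}$, the size
and the construction cost of a table are $O(a^{3BH})=O(a^{h_0})$.

\paragraph*{Updates}

The notices of a batch are put in the mailbox of the root, which
establishes (I6) for the records that the batch makes obsolete. The
batch is then processed as in Section~\ref{sec:updates}, with the
following additions.
\begin{itemize}
\itemsep0pt
\item A record enters the zone of a gate $g$ from above when it is
  placed in $U_g$. The deliveries to $g$ in one batch do this for at
  most $b$ records. We remove their old registry entries. If $g$ has
  exits, we perform one table search and register the unmarked
  insertions among them.
\item A record leaves the zone of $g$ upwards when it is lifted into
  $P_g$. We remove its registry entry, if any, and mark the record if
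  a notice in the mailbox of $g$ refutes it. If it is unmarked and
  $g\neq r$, we enter it in the registry of $g$.
\item When a record is discarded, we remove its registry entry, if any.
\item When a gate splits, its mailbox and registry are divided by slab.
  After any split at level $h_0$ or higher, we rebuild the $O(1)$
  affected tables.
\end{itemize}
The registries stay correct. So does (I6), because a notice ceases to
be above the holder of a record for its point only when the record is
lifted past its gate, and that case is checked.

After the batch, as long as some gate $g$ has at least $b$ notices, we
take $b$ of them from its mailbox. If $g$ has exits, one table search
finds the exit $z$ of each notice. The registry of $z$ identifies the
unmarked records in the zone that the notice refutes. For each of them
we walk up from $z$ to find the record, mark it, rebuild the structure
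of Lemma~\ref{lem:child} that contains a copy of it, and remove its
entry. The notice then moves to the mailbox of $z$. If $g$ is at level
$h_0$, each notice instead follows the search path of its point down to
a bucket, marks the records it refutes, and is dropped. For this we
build a B-tree on the sorted list of a bucket whenever the list is
rewritten, so that a bucket is searched in $O(\log h)$ IOs. In both
cases every refuted record held in the zone is marked, and the notice
stays above those held further down. So (I6) is preserved.

\paragraph*{Queries}

We cut the visited nodes into runs of $d=B^2$ nodes, and keep the gates
above the current node on a stack during the traversal. For a run
$\Gamma$, we collect the notices of the gates that are in $\Gamma$ or
above its first node. These come from at most $2d$ mailboxes. We sort
them and keep the latest notice for each point. We match these notices
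with the sets $C_v\cap Q$, $v\in\Gamma$, by Lemma~\ref{lem:route}, and
with the $O(d\Delta b)$ records in the update buffers of $\Gamma$ by
sorting. Of the insertion records in $Q$ held by $\Gamma$, we report
those that are neither marked nor refuted. By (I6) these are exactly
the ones that are not obsolete. As before, $P_r\cap Q$ is reported
directly.

\paragraph*{Analysis}

Since $\log d=O(\Delta)$, a run takes
$O(d+\sum_{v\in\Gamma}|C_v\cap Q|/B)$ IOs. As $d\leq h$, inequalities
(\ref{eq:W}) and~(\ref{eq:V}) bound a 3-sided query by worst-case
$O(h+K/B)$ IOs. Section~\ref{sec:top-k} applies unchanged and gives the
same bound for top-$k$ queries.

For the updates, note that $h\geq B^5$ implies $B^3\log h=O(h)$. There
are four kinds of additional cost.

\emph{Records changing zone.} A batch has one push and $O(\Delta^2)$
repairs, and so moves $O(\Delta^2b)=O(B)$ records across each gate
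level. The registry operations and mailbox checks take
$O(B^3\log h)=O(h)$ IOs. The table searches take $O(H)$ IOs per gate
level, which is again $O(h)$ per batch.

\emph{Notices.} A notice costs $O(H/b+\log h)$ IOs at each gate with
exits, and $O(h_0+\log h)$ IOs in the last zone. The sum is
$O(h/b+B^2\log h+h/B)=O(h/b)$.

\emph{Marking and discarding.} These cost $O(H+\Delta+\log h)=O(h/B)$
IOs for an insertion record. Each happens at most once, and only if the
record is obsolete. We charge the cost to the first later update of the
same point. Each update is charged by at most one record.

\emph{Building tables and registries.} There are
$O(h+\ell/a^{h_0})=O(\ell/a^{h_0})$ nodes at level $h_0$ or higher,
because $\ell/a^{h_0}\geq a^{h/2-1}\geq h$. Every split at these levels
increases their number, so the same bound holds for the number of such
splits. Each split costs $O(a^{h_0})$ IOs for tables, mailboxes and
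registries. When the tree is created, each of these nodes needs at most
one table, and has $O(B)$ records that we register by individual
searches in $O(Bh)=O(a^{h_0})$ IOs. Over the lifetime of the tree this
sums to $O(\ell)$ IOs, and the same count bounds the additional space
by $O(\ell)$ blocks. For the two initial trees we charge these IOs to
the construction. The tree created for epoch $j\geq1$ has
$\ell=O(\hat N_j/B)$, so we charge $O(1/B)$ to each of the $\hat N_j/4$
updates of the preceding epoch.

The additions thus cost amortized $O(h)$ IOs per batch, which is
dominated by the $O(\Delta^3h)$ IOs of Section~\ref{sec:updates}. This
proves Theorem~\ref{thm:all}.

\appendix

\section{Notation}

\begin{tabular}{cl}
  Symbol & Usage \\
  \hline
  $a,\ \Delta,\ b$ & Weight parameter, maximum degree, batch size \\
  $n,\ \ell,\ h$ & Capacity, bound on the number of buckets, level of the root \\
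  $\kappa_z,\ m$ & Counter of bucket $z$, and its period \\
  $X_v,\ \theta_v$ & Slab and threshold of node $v$ \\
  $P_v,\ U_v,\ C_v$ & Point buffer, update buffer, union of the children's point buffers \\
  $L(v),\ \Lambda$ & Load of $v$, maximum load of a family \\
  \hline
  $y^*$ & Height separating the old tree from the new tree \\
  $N_j,\ \hat N_j,\ t_j$ & Size at the start of epoch $j$, its estimate, number of rounds \\
  \hline
  $V,\ W$ & Number of visited nodes, number of point buffer records in $Q$ \\
  $\Gamma,\ d$ & Run of visited nodes, bound on its length \\
  $\mathcal T,\ \bar k,\ \bar y$ & Heap for top-$k$ queries, selected rank, selected key \\
  \hline
  $H,\ h_0$ & Distance between gate levels, lowest gate level \\
\end{tabular}

\end{document}
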